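\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\nor}{\trianglelefteq}

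\begin{document}

\title{The McKay equality for Hall $\pi$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a finite group and the normalizer of a Hall
$\pi$-subgroup have equally many irreducible characters of
$\pi'$-degree. We prove this equality under a local condition on
composition factors, extending theorems of Wolf, Cabanes--Sp\"ath and
Cabrera-Berenguer. For sets of primes larger than $3$, the condition
is sharp outside the sporadic groups. For nilpotent Hall subgroups,
the equality holds in all extensions by $\pi$-separable kernels if and
only if every subgroup of $\pi'$-index contains a Hall $\pi$-subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a set of primes and $G$ a finite group, and write
$\Irr_{\pi'}(G)$ for the set of irreducible characters of $G$ whose
degrees have no prime divisor in $\pi$. The McKay conjecture, proved
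by M.~Cabanes and B.~Sp\"ath, counts these characters when $\pi$ is a
single prime. T.\,R.~Wolf had earlier counted them in $\pi$-separable
groups.

\begin{theorem}[\cite{CS}, \cite{Wolf}]\label{thm:known}
Let $H$ be a Hall $\pi$-subgroup of a finite group $G$. If $|\pi|=1$,
or if $G$ is $\pi$-separable, then
\begin{equation}\label{eq:McKay}
|\Irr_{\pi'}(G)|=|\Irr_{\pi'}(\bN_G(H))|.
\end{equation}
\end{theorem}

We call \eqref{eq:McKay} the \emph{McKay equality}. Answering a
question of G.~Navarro, D.~Cabrera-Berenguer \cite{CB} recently proved
it whenever $G$ is $(\pi\setminus\{p\})$-separable for some $p\in\pi$.
In all these results, a composition factor that is not a $\pi$-group
involves at most one prime of $\pi$. Beyond that point the equality
often fails. It does so for $\PSL_3(2)$ and $\pi=\{3,7\}$, where the
two sides are $2$ and $3$. It even fails for $J_4$ and $\pi=\{5,7\}$,
where $H$ is cyclic; see \cite[\S1]{CB}. On the positive side,
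E.~Giannelli and N.\,N.~Hung \cite{GH}, extending a theorem of Navarro
and P.\,H.~Tiep \cite{NT}, showed that a nontrivial Hall $\pi$-subgroup
of odd order always yields at least one nontrivial character in
$\Irr_{\pi'}(G)$, with values in $\QQ(e^{2\pi i/p})$ for some
$p\in\pi$.

Here we count the characters of $\pi'$-degree in groups whose
composition factors may involve many primes of $\pi$. Let $\pi(G)$
denote the set of prime divisors of $|G|$. Given a simple group $S$,
put $\sigma:=\pi\cap\pi(S)$. We say that $S$ is \emph{$\pi$-aligned}
if one of the following holds:
\begin{itemize}
\item $S$ is a $\pi$-group, or $|\sigma|\le1$;
\item $2\notin\sigma$ and, for the least prime $p\in\sigma$, the
normalizer of a Sylow $p$-subgroup of $S$ normalizes a Hall
$(\sigma\setminus\{p\})$-subgroup of $S$.
\end{itemize}
A condition of the second kind was used by Navarro and Wolf \cite{NW}
to compare characters of $p'$-degree and of $q'$-degree in
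$\{p,q\}$-separable groups.

\begin{theorema}\label{thm:A}
Let $\pi$ be a set of primes and $G$ a finite group. Suppose that
every composition factor of every subgroup of $\pi'$-index in $G$ is
$\pi$-aligned. Then $G$ has a unique conjugacy class of Hall
$\pi$-subgroups $H$, and
$|\Irr_{\pi'}(G)|=|\Irr_{\pi'}(\bN_G(H))|$.
\end{theorema}

Theorem~\ref{thm:A} contains Theorem~\ref{thm:known}, on which its
proof depends, and the main result of \cite{CB}. The new aligned groups
include most simple groups of Lie type in which the primes of $\sigma$
divide a common cyclotomic factor of the order. Their Hall subgroups
need not be nilpotent.

For odd primes there is a converse. As usual, $\PSL_n^\epsilon(q)$ is
the linear group if $\epsilon=1$ and the unitary group if
$\epsilon=-1$. We call $(S,\pi)$ \emph{exceptional} if $3\in\pi$ and
$S$ is $\PSL_3^\epsilon(q)$ with $3\mid q-\epsilon$, or $G_2(q)$, or
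${}^2F_4(q)$.

\begin{theorema}\label{thm:B}
Let $\pi$ be a set of odd primes and $S$ a simple group that is not
$\pi$-aligned. Assume that $S$ is not sporadic and that $(S,\pi)$ is
not exceptional. Then there is a finite group $X$, whose only
non-abelian composition factor is a section of $S$, such that either
$X$ has no Hall $\pi$-subgroup or the McKay equality fails for $X$.
\end{theorema}

So let $2,3\notin\pi$, and let $\mathcal S$ be a class of simple groups
that contains those of prime order and is closed under simple sections.
If all members of $\mathcal S$ are aligned, then all groups with
composition factors in $\mathcal S$ have Hall $\pi$-subgroups and
satisfy the McKay equality. If some non-sporadic member is not aligned,
this conclusion is false.

For nilpotent Hall subgroups we obtain a criterion with no exceptions,
valid for every $\pi$, in which simple groups do not appear.

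\begin{theorema}\label{thm:C}
Let $H$ be a nilpotent Hall $\pi$-subgroup of a finite group $G$. The
following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every subgroup of $\pi'$-index in $G$ contains a conjugate of
$H$.
\item The McKay equality holds for every finite group $X$ having a
$\pi$-separable normal subgroup $R$ with $X/R\cong G$.
\item The McKay equality holds for the regular wreath product
$C_n\wr G$ for infinitely many $n$.
\end{enumerate}
In particular, {\rm(i)} implies the McKay equality for $G$.
\end{theorema}

When $|\pi|=1$, condition (i) is Sylow's theorem. The group $J_4$
violates it, because its subgroup $2^{11}{:}M_{24}$ has
$\{5,7\}'$-index and no element of order $35$. The group $J_1$
satisfies the McKay equality for $\pi=\{3,5\}$ but violates (i), as it
contains $\Al_5$. The proof of Theorem~\ref{thm:C} then shows that
$C_n\wr J_1$ is a counterexample for every large $n$.

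The induction that proves Theorem~\ref{thm:A} follows the pattern of
\cite{IMN}, \cite[Chapter~10]{Navarro} and \cite{CB}. What it needs is
a way past a chief factor involving several primes of $\pi$. We show
that in an aligned simple group the least of these primes controls the
others, both globally and locally. One can then apply the strong form
of the Cabanes--Sp\"ath theorem twice, at that prime alone. This rests
on the classification of Hall subgroups of odd order and on G.~Malle's
description of the characters of $p'$-degree in groups of Lie type.

\section{Non-Abelian Simple Groups}

In this section $S$ is a non-abelian simple group with
$\sigma=\pi\cap\pi(S)\ne\emptyset$. We put $p:=\min\sigma$ and
$\tau:=\sigma\setminus\{p\}$. If $S$ is of Lie type, it is defined over
$\FF_q$ in characteristic $\ell$. We write $\Phi_e$ for the $e$th
cyclotomic polynomial. Our goal is the following.

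\begin{theorem}\label{thm:simple}
Suppose that $S$ is $\pi$-aligned and is not a $\pi$-group. Let $X$ be
quasisimple with $X/\bZ(X)\cong S$, and let $P\in\Syl_p(X)$. Then
$\bN_X(P)$ normalizes an abelian Hall $\tau$-subgroup of $X$, and
$\Irr_{p'}(X)=\Irr_{\pi'}(X)$.
\end{theorem}

Hall subgroups of odd order are conjugate whenever they exist
\cite{Gross87}. In simple groups they were classified by F.~Gross,
E.\,P.~Vdovin and D.\,O.~Revin. We need the following part of their
results.

\begin{lemma}\label{lem:list}
Suppose that $2\notin\pi$, that $|\sigma|\ge2$, and that $S$ has a Hall
$\pi$-subgroup $H$. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $S$ is sporadic and $\sigma=\{p,s\}$. Either $H$ is non-abelian
of order $ps$, or $(S,\sigma)$ is one of $(J_1,\{3,5\})$,
$(J_4,\{5,7\})$, $(J_4,\{5,11\})$, $(O'N,\{3,5\})$.
\item $S$ is of Lie type, $\ell\in\pi$, $H$ lies in a Borel subgroup,
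and every prime in $\sigma\setminus\{\ell\}$ divides $q-1$.
\item $S=\PSL_n^\epsilon(q)$ with $p\le n<p(p-1)$. The order of
$\epsilon q$ modulo $p$ is $p-1$, and $(q^{p-1}-1)_p=p$. Modulo all
$s\in\tau$, the number $\epsilon q$ has the same order $b\in\{1,p\}$.
If $b=1$, then $\lfloor n/(p-1)\rfloor=\lfloor n/p\rfloor$ and $n<s$
for all $s\in\tau$.
\item $S=\mathrm{P}\Omega^-_{4a}(q)$ with $a\ge3$ odd, and $H$ is
cyclic. The orders of $q$ modulo the primes in $\sigma$ are $a$ and
$2a$, and both occur.
\item $S=G/\bZ(G)$, where $G=\bG^F$ for a simple, simply connected
algebraic group $\bG$ and a Frobenius endomorphism $F$, and $q$ has the
same order $d$ modulo all primes in $\sigma$. No prime in $\tau$
divides $|\bZ(G)|$, or divides $\Phi_e(q)$ for a factor
$\Phi_e\neq\Phi_d$ of the order polynomial of $G$.
\item $S$ is ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$, with $q>\ell$.
\end{enumerate}
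In cases {\rm(c)--(f)}, $\ell\notin\pi$ and $H$ has a normal abelian
Hall $\tau$-subgroup.
\end{lemma}

\begin{proof}
Alternating groups and the Tits group do not occur; see
\cite[\S2]{GH} and \cite{Atlas}. For (a), see
\cite[Theorem~6.14]{Gross86} and \cite{VR11}. The groups of Lie type
are listed in \cite[\S2]{MRV}, under Conditions I--IV and in the lemma
on $\mathcal E_\pi\setminus\mathcal D_\pi$. The bounds on $n$ in (c)
and the last sentence of (e) are read off from the arithmetic
conditions given there. The assertion on Borel subgroups is
\cite[Theorem~3.2]{Gross86}, and the final assertion is
\cite[Theorem~1]{VR02}.
\end{proof}

The next observation rules out several cases at once.

\begin{lemma}\label{lem:transfer}
Let $P$ be an abelian Sylow $p$-subgroup of a perfect group $X$, and
let $\bN_X(P)\le Y\le X$. Then $Y$ has no quotient of order $p$.
\end{lemma}

\begin{proof}
By Burnside's fusion lemma and the focal subgroup theorem,
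$P=P\cap X'=[P,\bN_X(P)]\le Y'$.
\end{proof}

\begin{proposition}\label{prop:bad}
In cases {\rm(a)--(d)} of Lemma~\ref{lem:list}, $S$ is $\pi$-aligned
only if $(S,\sigma)=(J_1,\{3,5\})$, and this pair is aligned. Moreover,
$H$ is nilpotent only for this pair, for $(J_4,\{5,7\})$, and in case
{\rm(d)}.
\end{proposition}

\begin{proof}
If $S$ is aligned, then for some $P\in\Syl_p(S)$ the group $\bN_S(P)$
normalizes a Hall $\tau$-subgroup $K$, and $PK$ is a Hall
$\pi$-subgroup. Except in case (b), $K$ is abelian or of prime power
order, so $\bN_S(P)$ normalizes each of its Sylow subgroups $Q$.

(a) We use \cite{Atlas}. If $H$ is non-abelian of order $ps$, then
$\bN_S(Q)/\bC_S(Q)$ is cyclic of order divisible by $p$. For
$(J_4,\{5,11\})$ we have $\bN_S(Q)=11^{1+2}{:}(5\times2\Sy_4)$, and $H$
is not nilpotent. In both situations Lemma~\ref{lem:transfer} shows
that $S$ is not aligned. In $O'N$ the Sylow $5$-subgroup of
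$H=3^4{:}5$ is not normal. For $(J_4,\{5,7\})$, the group $\bC_S(P)$
has a section $\PSL_3(2)$, so it has no normal Sylow $7$-subgroup and
cannot normalize $Q$. In $J_1$ we have $\bN_S(P)=\Sy_3\times D_{10}$,
which normalizes a Sylow $5$-subgroup.

(b) Let $B$ be a Borel subgroup containing $H$, and let $U\le H$ be its
normal Sylow $\ell$-subgroup. As $\bC_S(U)\le U$, the group $H$ is not
nilpotent. Suppose that $S$ is aligned, with $H=PK$. If $p=\ell$, then
$P=U$ and $K$ are both normal in $H$, so $K$ centralizes $U$, which is
impossible. If $p\neq\ell$, then $U$ is characteristic in $K$, whence
$\bN_S(P)\le\bN_S(U)=B$. Since $B/U$ is abelian of order divisible by
$p$, this contradicts Lemma~\ref{lem:transfer}.

(c) No prime in $\sigma$ divides $\gcd(n,q-\epsilon)$, so we may work
in $G=\SL_n^\epsilon(q)\le\widetilde G=\GL_n^\epsilon(q)$. Put
$a:=\lfloor n/(p-1)\rfloor<p$. A Sylow $p$-subgroup $P$ of $G$ lies in
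a maximal torus
\[
T\cong (C_{q^{p-1}-1})^{a}\times(C_{q-\epsilon})^{n-a(p-1)}
\]
of $\widetilde G$; in particular it is abelian. Let $s\in\tau$, and let
$Q\in\Syl_s(G)$ be normalized by $P$.

If $b=p$, then
$\bN_{\widetilde G}(Q)/\bC_{\widetilde G}(Q)\cong
C_p\wr\Sy_{\lfloor n/p\rfloor}$. Hence $P$ does not centralize $Q$. As
$p\nmid q-\epsilon$, the group $\bN_G(Q)$ has a quotient of order $p$,
so it does not contain $\bN_G(P)$ by Lemma~\ref{lem:transfer}.

If $b=1$, we may take $Q$ diagonal. Then $\bN_G(Q)$ is monomial, and
$P$ permutes the coordinates as a Sylow $p$-subgroup of $\Sy_n$, with
$a\geq1$ orbits of length $p$. Thus $\bC_Q(P)$ has rank $n-a(p-1)-1$,
and $P$ does not centralize $Q$. On the other hand, $T\cap G$
centralizes $P$ and has $s$-rank at least $a+n-a(p-1)-1$. So some
$s$-element of $\bC_G(P)$ lies outside $Q$, and this element does not
normalize $Q$.

(d) The fixed space of $P$ on the natural module is non-degenerate of
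dimension $2a$. It has minus type if $q$ has order $a$ modulo $p$, and
plus type otherwise. Choose $s\in\tau$ such that $q$ has different
orders modulo $p$ and $s$. Then $\bC_S(P)$ has a simple section
$\mathrm{P}\Omega^{\pm}_{2a}(q)$ of order divisible by $s$. It
therefore has no normal Sylow $s$-subgroup, and $S$ is not aligned.
\end{proof}

We turn to the two cases that supply the aligned groups.

\begin{proposition}\label{prop:good}
In cases {\rm(e)} and {\rm(f)} of Lemma~\ref{lem:list}, the following
hold.
\begin{enumerate}[\rm(i)]
\item If $X$ is quasisimple with $X/\bZ(X)\cong S$, then $\bZ(X)$ is a
$\tau'$-group and $\Irr_{p'}(X)=\Irr_{\pi'}(X)$.
\item If $(S,\pi)$ is not exceptional, then $S$ is $\pi$-aligned.
\item If $(S,\pi)$ is exceptional, then $H$ is not nilpotent.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with case (e). In each of the finitely many groups with an
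exceptional Schur multiplier \cite[Table~5]{Atlas}, $q$ has distinct
orders modulo distinct odd primes $\neq\ell$ dividing the group order.
Hence $X$ is a quotient of $G$, and it suffices to prove (i) for $G$.

Let $(\bG^*,F^*)$ be dual to $(\bG,F)$, put $G^*:={\bG^*}^{F^*}$, and
fix $s\in\tau$. Since $s$ divides only the factor $\Phi_d(q)$ of the
order, a Sylow $d$-torus of $\bG$, respectively $\bG^*$, contains a
Sylow $s$-subgroup of $G$, respectively $G^*$. Let
$\chi\in\Irr_{p'}(G)$ lie in the Lusztig series of the semisimple
element $t\in G^*$. By Jordan decomposition,
\[
\chi(1)=|G^*:\bC_{G^*}(t)|_{\ell'}\cdot c\cdot\lambda(1),
\]
where $\lambda$ is a unipotent character of
$\bC^\circ_{\bG^*}(t)^{F^*}$ and $c$ divides $|\bZ(G)|$.

We now use two facts from \cite[Theorem~5.9, Corollary~6.6 and
Proposition~7.3]{Malle07}, both consequences of $p\nmid\chi(1)$. First,
$t$ centralizes a Sylow $d$-torus of $\bG^*$. Hence $s$ does not divide
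$|G^*:\bC_{G^*}(t)|$. Second, $\lambda$ lies in a $d$-Harish-Chandra
series whose Levi subgroup is the centralizer of a Sylow $d$-torus of
$\bC^\circ_{\bG^*}(t)$. Hence $\Phi_d$ does not divide the degree
polynomial of $\lambda$; see \cite[\S5]{BMM}. It follows that
$\lambda(1)$ divides a product of a power of $q$ and of values
$\Phi_e(q)$, where the $\Phi_e\ne\Phi_d$ are factors of the order
polynomial of $G$. So $s\nmid\lambda(1)$. Also $s\nmid c$, and (i)
follows.

By \cite[Theorem~5.14]{Malle07}, the normalizer of a Sylow $p$-subgroup
of $G$ normalizes a Sylow $d$-torus $\bS$, except possibly when
$(S,\pi)$ is exceptional. It then normalizes the Hall $\tau$-subgroup
of $\bS^F$, which is a Hall $\tau$-subgroup of $G$. This gives (ii). In
the exceptional cases, all primes of $\sigma$ divide $q-\epsilon$ for
one sign $\epsilon$. The centralizer of a Sylow $s$-subgroup of $G$ is
then a maximal torus of order $(q-\epsilon)^2$, whereas
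$|G|_3=3\,((q-\epsilon)_3)^2$. This gives (iii).

Now consider case (f). We use the known tori, centralizers and
character degrees of these groups; see \cite[\S8]{Malle07},
\cite{Shinoda} and \cite[\S13.9]{Carter}. Call the following numbers
\emph{basic}: $q\pm1$, $q\pm\sqrt{\ell q}+1$ and, for ${}^2F_4(q)$,
also $q^2-q+1$ and the two factors
$q^2\pm\sqrt{2q^3}+q\pm\sqrt{2q}+1$ of $\Phi_{12}(q)$. A prime $s\ge5$
dividing $|S|$ divides exactly one basic number $m$. The centralizer of
$Q\in\Syl_s(S)$ is a maximal torus $T$ of order $m$ or $m^2$, and
$\bN_S(Q)/T$ is a $\{2,3\}$-group. Every character degree of $S$ is a
product of basic numbers and a rational number involving only the
primes $2$ and $3$.

As $H$ has a normal abelian Hall $\tau$-subgroup, all primes of $\tau$
belong to the same $m$ and $T$, and a Sylow $p$-subgroup $P$ normalizes
$Q$. Suppose that $p\ge5$. Then $P\le T$ and $p\mid m$. Thus
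$\bN_S(P)$ normalizes $T=\bC_S(P)$, and $S$ is aligned. A character
degree is divisible by a given prime of $\sigma$ exactly when $m$
occurs in it, so $\Irr_{p'}(S)=\Irr_{\pi'}(S)$. Finally,
$S\ne{}^2B_2(8)$, because there each basic number has only one prime
divisor. Hence $S$ has trivial multiplier, and (i) holds.

Suppose that $p=3$. Then $S={}^2F_4(q)$, which has trivial multiplier.
Since $27$ divides $|\bN_S(Q)|$, we have $m=q+1$. As $|T|_3<|S|_3$, the
group $H$ is not nilpotent. Let $\chi\in\Irr_{3'}(S)$ lie in the series
of $t$. Then $t$ centralizes a Sylow $3$-subgroup, so either $t=1$ or
its centralizer is $\SU_3(q)$. In the second case, the index of this
centralizer and its unipotent degrees $1$, $q(q-1)$, $q^3$ are
$\tau'$-numbers. In the first case $\chi$ is unipotent. Every unipotent
degree in which $q+1$ occurs contains $(q+1)^2$ and has denominator
dividing $12$, so it is divisible by $3$. In either case $\chi(1)$ is a
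$\tau'$-number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We have $\pi(X)=\pi(S)$, so there is nothing to prove if $|\sigma|=1$.
Otherwise Lemma~\ref{lem:list} applies. By Proposition~\ref{prop:bad},
either we are in case (e) or (f), or $(S,\sigma)=(J_1,\{3,5\})$. The
group $J_1$ has trivial multiplier, and its only character degree
divisible by $3$ or $5$ is $120$. Together with
Proposition~\ref{prop:good}, this shows that in all cases
$\Irr_{p'}(X)=\Irr_{\pi'}(X)$ and $\bZ(X)$ is a $\tau'$-group.

The Hall $\tau$-subgroup of $S$ normalized by $\bN_X(P)$ is abelian.
Its preimage in $X$ is $K\times\bZ(X)$, where $K$ is an abelian Hall
$\tau$-subgroup of $X$. As $K$ is characteristic in the preimage,
$\bN_X(P)$ normalizes it.
\end{proof}

\section{A Proof of Theorem \ref{thm:A}}

A group is a \emph{$C_\pi$-group} if it has exactly one conjugacy class
of Hall $\pi$-subgroups. Aligned simple groups are $C_\pi$-groups, by
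Sylow's theorem and \cite{Gross87}. An extension of a $C_\pi$-group by
a $C_\pi$-group is again one \cite[Proposition~5.1]{VR11}. So a group
whose composition factors are all aligned is a $C_\pi$-group.

We need the McKay theorem in the following form. It is
\cite[Theorem~B]{CS}, which uses Rossi's reduction \cite{Rossi},
combined with \cite[Theorems~10.13 and 10.18]{Navarro}.

\begin{theorem}\label{thm:iMK}
Let $L\nor A$ be finite groups, $p$ a prime and $P\in\Syl_p(L)$. There
is an $\bN_A(P)$-equivariant bijection $\theta\mapsto\theta^*$ from
$\Irr_{p'}(L)$ to $\Irr_{p'}(\bN_L(P))$ such that the character triples
$(A_\theta,L,\theta)$ and $(\bN_A(P)_\theta,\bN_L(P),\theta^*)$ are
isomorphic for every $\theta$.
\end{theorem}

The main step is the following.

\begin{proposition}\label{prop:descent}
Let $H$ be a Hall $\pi$-subgroup of $G$, and let $L\nor G$. Suppose
that $L/\bZ(L)$ is a nontrivial direct power of a $\pi$-aligned simple
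group $S$ that is neither a $\pi$-group nor a $\pi'$-group. Put
$M:=\bN_G(H\cap L)$. Then $\bN_G(H)\le M<G$ and
$|\Irr_{\pi'}(G)|=|\Irr_{\pi'}(M)|$.
\end{proposition}

\begin{proof}
Put $D:=H\cap L$. Clearly $\bN_G(H)\le M$. Also $M<G$, since $S$ has no
normal Hall $\pi$-subgroup.

Let $p$ be the least prime in $\pi\cap\pi(S)$. The group $L$ is a
central product of $\bZ(L)$ and quasisimple groups with simple quotient
$S$. Applying Theorem~\ref{thm:simple} to each factor, we find that
\begin{equation}\label{eq:global}
\Irr_{p'}(L)=\Irr_{\pi'}(L),
\end{equation}
and that for $P\in\Syl_p(L)$ the group $\bN_L(P)$ normalizes an abelian
Hall $(\pi\setminus\{p\})$-subgroup $K$ of $L$. As $L$ is a
$C_\pi$-group, we may choose $P$ so that $D=PK$. Then
$\bN_L(P)\le\bN_L(D)$.

We claim that $D$ is the only Hall $\pi$-subgroup of $L$ containing
$P$. Indeed, if $P\le D^x$ with $x\in L$, then $P^{x^{-1}}$ and $P$ are
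conjugate in $D$, so $x\in D\,\bN_L(P)\le\bN_L(D)$. It follows that
$\bN_G(P)\le M$. Put $Y:=M\cap L$. Then $P\in\Syl_p(Y)$,
$\bN_M(P)=\bN_G(P)$ and $\bN_Y(P)=\bN_L(P)$. Since $K$ is
characteristic in $D$, it is a normal abelian Hall subgroup of $Y$. By
It\^o's theorem,
\begin{equation}\label{eq:local}
\Irr_{p'}(Y)=\Irr_{\pi'}(Y).
\end{equation}

For $B\nor A$, let $f(A,B)$ be the number of $\chi\in\Irr(A)$ that lie
over some $\theta\in\Irr_{p'}(B)$ with $\chi(1)/\theta(1)$ a
$\pi'$-number. Let $R\in\Syl_p(B)$, so that $A=B\bN_A(R)$. The
bijection of Theorem~\ref{thm:iMK} matches the $A$-orbits on
$\Irr_{p'}(B)$ with the $\bN_A(R)$-orbits on $\Irr_{p'}(\bN_B(R))$, and
it preserves their lengths. Isomorphisms of character triples preserve
ratios of degrees. So the Clifford correspondence gives
$f(A,B)=f(\bN_A(R),\bN_B(R))$. We apply this to both $L\nor G$ and
$Y\nor M$. With \eqref{eq:global} and \eqref{eq:local}, we obtain
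\[
|\Irr_{\pi'}(G)|=f(G,L)=f(\bN_G(P),\bN_L(P))=f(M,Y)
=|\Irr_{\pi'}(M)|.\qedhere
\]
\end{proof}

This already settles the almost simple and quasisimple groups with an
aligned simple factor, with no hypothesis on their subgroups.

\begin{corollary}\label{cor:almost}
In the situation of Proposition~\ref{prop:descent}, if $G/L$ is
$\pi$-separable, then $G$ satisfies the McKay equality.
\end{corollary}

\begin{proof}
The group $M\cap L$ has a normal Hall $\pi$-subgroup, so $M$ is
$\pi$-separable. Apply Theorem~\ref{thm:known} to $M$.
\end{proof}

For the induction we must also fix a central character.

\begin{lemma}\label{lem:central}
Let $G$ be a $C_\pi$-group with Hall $\pi$-subgroup $H$, and let
$Z\le\bZ(G)$. If $G/Y$ satisfies the McKay equality for every $Y\le Z$,
then
$|\Irr_{\pi'}(G\mid\lambda)|=|\Irr_{\pi'}(\bN_G(H)\mid\lambda)|$
for every $\lambda\in\Irr(Z)$.
\end{lemma}

\begin{proof}
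Let $e(\lambda)$ be the difference of the two numbers. As $H$ is the
only Hall $\pi$-subgroup of $HY$, we have
$\bN_{G/Y}(HY/Y)=\bN_G(H)/Y$. Thus
$\sum_{\lambda\in\Irr(Z/Y)}e(\lambda)=0$ for all $Y\le Z$. By induction
on $|Z:Y|$, the sum of $e(\lambda)$ over those $\lambda$ with kernel
exactly $Y$ also vanishes. These $\lambda$ are Galois conjugate, so $e$
is constant on them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The hypothesis passes to subgroups of $\pi'$-index, to quotients and to
central extensions. It implies that every subgroup of $\pi'$-index is a
$C_\pi$-group. Fix a Hall $\pi$-subgroup $H$ of $G$, and put
$N:=\bN_G(H)$ and $Z:=\bZ(G)$. We use induction on $|G:Z|$. We may
assume that $Z<G$. Let $L/Z$ be a chief factor of $G$.

Suppose first that $L/Z$ is neither a $\pi$-group nor a $\pi'$-group.
Then $\bZ(L)=Z$, and Proposition~\ref{prop:descent} provides a subgroup
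$M$ with $N\le M<G$ and $|\Irr_{\pi'}(G)|=|\Irr_{\pi'}(M)|$. As $Z\le
M$, the induction hypothesis applies to $M$, and we are done.

Now suppose that $L/Z$ is a $\pi$-group or a $\pi'$-group, and put
$M:=LN$. This group is $\pi$-separable. By Theorem~\ref{thm:known}, it
is enough to show that $|\Irr_{\pi'}(G)|=|\Irr_{\pi'}(M)|$.

Let $\Theta$ be a set of representatives for the $N$-orbits on the
$H$-invariant members of $\Irr_{\pi'}(L)$, and let $A\in\{G,M\}$. If
$\chi\in\Irr_{\pi'}(A)$ lies over $\theta\in\Irr(L)$, then $\theta$ has
$\pi'$-degree and $A_\theta$ has $\pi'$-index. So $A_\theta$ contains
an $A$-conjugate of $H$, and we may choose $\theta$ to be
$H$-invariant. If $\theta^x$ is also $H$-invariant, where $x\in A$,
then $H$ and $H^{x^{-1}}$ are conjugate in $A_\theta$, whence $x\in
A_\theta N$. Therefore $\chi$ lies over a unique member of $\Theta$,
and the Clifford correspondence yields
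\begin{equation}\label{eq:sum}
|\Irr_{\pi'}(A)|=\sum_{\theta\in\Theta}
|\Irr_{\pi'}(A_\theta\mid\theta)|.
\end{equation}

Fix $\theta\in\Theta$. By \cite[Theorem~11.28]{Isaacs}, the triple
$(G_\theta,L,\theta)$ is isomorphic to a triple $(G^*,Z^*,\lambda)$
with $Z^*\le\bZ(G^*)$. Every quotient of $G^*$ satisfies the hypothesis
of the theorem, and $|G^*:Z^*|\le|G:L|<|G:Z|$. By induction and
Lemma~\ref{lem:central},
\[
|\Irr_{\pi'}(G^*\mid\lambda)|
=|\Irr_{\pi'}(\bN_{G^*}(H^*)\mid\lambda)|
\]
for every Hall $\pi$-subgroup $H^*$ of $G^*$. Choose $H^*$ so that
$H^*Z^*/Z^*$ corresponds to $HL/L$. The Frattini argument gives
$M_\theta/L=\bN_{G_\theta/L}(HL/L)$, so $M_\theta$ corresponds to
$\bN_{G^*}(H^*)$. Since $\theta(1)$ is a $\pi'$-number, we conclude
that
$|\Irr_{\pi'}(G_\theta\mid\theta)|=|\Irr_{\pi'}(M_\theta\mid\theta)|$.
Now \eqref{eq:sum} completes the proof.
\end{proof}

\section{A Proof of Theorem \ref{thm:B}}

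We keep the notation of Section~2. If $S$ has no Hall $\pi$-subgroup,
take $X=S$. Otherwise, by the hypotheses and
Proposition~\ref{prop:good}, $S$ is in case (b), (c) or (d) of
Lemma~\ref{lem:list}. In each case below, $\pi(X)\subseteq\pi(S)$.

\smallskip
\emph{Case {\rm(b)}.} Here $q$ is odd and $q-1$ has a prime divisor in
$\pi$, so $q>3$. The group $\PSL_2(q)$ is a section of $S$, and we take
$X=\PGL_2(q)$. No prime in $\pi$ divides $q+1$. So a Borel subgroup
$B=\FF_q\rtimes\FF_q^\times$ is the normalizer of a Hall
$\pi$-subgroup. The characters of $\pi'$-degree of $B$ are its $q-1$
linear characters. Those of $X$ are the two linear characters and the
$(q-3)/2$ characters of degree $q+1$. As $q>3$, the two counts differ.

\smallskip
\emph{Case {\rm(c)}.} Take $X=\GL_p^\epsilon(q)$. Its centre $Z$ has
order $q-\epsilon$, and $|X|_p=p$.

Suppose that $b=p$. Let $T$ be a cyclic maximal torus of order
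$q^p-\epsilon$, so that $\bN_X(T)=T\rtimes C_p$, and let $T_\tau$ be
its Hall $\tau$-subgroup. Then $H=T_\tau\rtimes C_p$ is a Frobenius
group and a Hall $\pi$-subgroup of $X$, and $\bN_X(H)=Z\times H$. Hence
$|\Irr_{\pi'}(\bN_X(H))|=p(q-\epsilon)$.

Let $\chi\in\Irr_{\pi'}(X)$ lie in the series of $t$, where $X$ is
identified with its dual. For $s\in\tau$, the element $t$ centralizes a
Sylow $s$-subgroup, so we may assume that $t\in T$. A non-central
element of $T$ has centralizer $T$, whose order is prime to $p$. Hence
$t$ is central, and $\chi$ is the product of a linear character and the
unipotent character labelled by a partition $\mu$ of $p$. By the hook
formula, $\chi$ has $\pi'$-degree if and only if $\mu$ has a hook of
length $p$ and a hook of length $p-1$. This happens only for $\mu=(p)$
and $\mu=(1^p)$. So
$|\Irr_{\pi'}(X)|=2(q-\epsilon)\neq p(q-\epsilon)$.

Suppose that $b=1$, and let $T$ be the diagonal torus. With
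$C_p\le\Sy_p$, the group $H=T_\tau\rtimes C_p$ is a Hall $\pi$-subgroup
of $X$. We have $\bN_X(H)=T_\tau Z\rtimes E$, where
$E=C_p\rtimes C_{p-1}$. Every irreducible character of $p'$-degree of
this group is trivial on $[T_\tau,C_p]$. The quotient by this subgroup
is $Z\times E$, which has $p(q-\epsilon)$ irreducible characters.

On the other hand, $X$ has $q-\epsilon$ linear characters. It also has
$(q-\epsilon)(q-\epsilon-1)$ semisimple characters labelled by the
elements $\mathrm{diag}(\alpha,\dots,\alpha,\beta)\in T$ with
$\alpha\ne\beta$. Their degree $(q^p-\epsilon)/(q-\epsilon)$ is
congruent to $1$ modulo $p$ and to $p$ modulo each $s\in\tau$. Since
$q-\epsilon\ge s>p$, we get
\[
|\Irr_{\pi'}(X)|\ge(q-\epsilon)^2>p(q-\epsilon)
\ge|\Irr_{\pi'}(\bN_X(H))|.
\]

\smallskip
\emph{Case {\rm(d)}.} The stabilizer in $S$ of a non-singular point has
the composition factor $X=\Omega_{4a-1}(q)$. Every prime of $\sigma$
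divides $|X|$, and $q$ does not have the same order modulo all of them.
By Lemma~\ref{lem:list}, $X$ has no Hall $\pi$-subgroup. \qed

\section{A Proof of Theorem \ref{thm:C}}

We use Wielandt's theorem \cite{Wielandt}: if a group has a nilpotent
Hall $\pi$-subgroup, then every $\pi$-subgroup lies in a conjugate of
it. In particular, condition (i) of Theorem~\ref{thm:C} passes to
subgroups of $\pi'$-index and to quotients.

\begin{proposition}\label{prop:nilpotent}
Let $H$ be a nilpotent Hall $\pi$-subgroup of $G$, and suppose that
every subgroup of $\pi'$-index contains a conjugate of $H$. Then every
composition factor of $G$ is $\pi$-aligned.
\end{proposition}

\begin{proof}
Suppose that the composition factor $S$ is not aligned. Then
$\sigma=\pi\cap\pi(S)$ has at least two elements, and $S$ has a
nilpotent Hall $\pi$-subgroup. In a non-abelian simple group, a Sylow
$2$-subgroup never centralizes a nontrivial Sylow subgroup of odd
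order; see \cite[\S3]{DGMS}. Hence $2\notin\pi$. By
Propositions~\ref{prop:bad} and \ref{prop:good}, either
$(S,\sigma)=(J_4,\{5,7\})$ or $S$ is in case (d) of
Lemma~\ref{lem:list}.

Passing to a quotient, we may assume that $S$ is a direct factor of a
minimal normal subgroup $L$ of $G$. Each Sylow subgroup of $H$
centralizes a nontrivial Sylow subgroup of $H\cap S$ for some other
prime. Therefore $H$ normalizes $S$.

If $S=J_4$, let $Y=2^{11}{:}M_{24}$. In case (d), let $Y$ be the
stabilizer of a non-singular point; its index divides
$q^{2a-1}(q^{2a}+1)$. In both cases $|S:Y|$ is a $\pi'$-number.
Moreover, $Y$ has no nilpotent Hall $\pi$-subgroup. For $J_4$ this is
because $M_{24}$ has no element of order $35$, and in case (d) it
follows from the last paragraph of Section~4.

The $\Aut(S)$-conjugates of $Y$ form at most two $S$-classes, and $|H|$
is odd. So $H$ stabilizes the $S$-class of $Y$, and $LH=SU$ with
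$U:=\bN_{LH}(Y)$. Then $U$ has $\pi'$-index in $G$, so it contains a
conjugate of $H$. Its normal subgroup $Y$ thus has a nilpotent Hall
$\pi$-subgroup, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume (i), and let $X$ and $R$ be as in (ii). Let $U\le X$ have
$\pi'$-index. The composition factors of $U\cap R$ are $\pi$-groups or
$\pi'$-groups. Those of $UR/R$ are aligned, by
Proposition~\ref{prop:nilpotent} applied to $UR/R$. So
Theorem~\ref{thm:A} gives (ii). Clearly (ii) implies (iii).

Now assume that (i) fails. We show that the McKay equality fails for
$X=C_n\wr G=V\rtimes G$ whenever $n$ is large. For $U\le G$, define
\[
\delta(U):=
\begin{cases}
0&\text{if $|G:U|$ is not a $\pi'$-number},\\
|\Irr_{\pi'}(U)|-|\Irr_{\pi'}(\bN_U(H^g))|
 &\text{if $H^g\le U$ for some $g\in G$},\\
|\Irr_{\pi'}(U)|&\text{otherwise}.
\end{cases}
\]
By Wielandt's theorem, this does not depend on the choice of $g$.

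Put $N:=\bN_G(H)$, and let $V_\pi$ be the Hall $\pi$-subgroup of $V$.
The normalizer of the Hall $\pi$-subgroup $V_\pi H$ of the
$C_\pi$-group $X$ lies in the $\pi$-separable group $V\rtimes N$. By
Theorem~\ref{thm:known}, the difference between the two sides of the
McKay equality for $X$ is therefore
\[
\Delta(n):=|\Irr_{\pi'}(V\rtimes G)|-|\Irr_{\pi'}(V\rtimes N)|.
\]
Each $\lambda\in\Irr(V)$ extends to its inertia group. So the first
term is the sum of $|\Irr_{\pi'}(G_\lambda)|$ over the $G$-orbits of
$\pi'$-length on $\Irr(V)$. The second is the sum of
$|\Irr_{\pi'}(\bN_{G_\lambda}(H))|$ over the $N$-orbits of
$H$-invariant $\lambda$. By Wielandt's theorem in $G_\lambda$, these
$N$-orbits correspond bijectively to the $G$-orbits whose stabilizers
contain a conjugate of $H$. Hence
\[
\Delta(n)=\sum_{\lambda\in\Irr(V)}
\frac{\delta(G_\lambda)}{|G:G_\lambda|}.
\]
Define rational numbers $c(T)$, for $T\le G$, recursively by
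$\sum_{T\le U}c(T)=\delta(U)/|G:U|$. A subgroup $T$ fixes exactly
$n^{|G:T|}$ characters of $V$, and so
\begin{equation}\label{eq:poly}
\Delta(n)=\sum_{T\le G}c(T)\,n^{|G:T|}.
\end{equation}

Let $m$ be the least order of a subgroup of $\pi'$-index containing no
conjugate of $H$. If $|U|\le m$ and $U$ contains a conjugate of $H$,
then $U$ satisfies (i), and so $\delta(U)=0$ by the first part of the
proof. Thus $\delta(U)=0$ when $|U|<m$, while $\delta(U)\ge0$ when
$|U|=m$, with at least one strict inequality. It follows that $c(T)=0$
for $|T|<m$, and that $c(T)=\delta(T)/|G:T|$ for $|T|=m$. The
polynomial \eqref{eq:poly} therefore has degree $|G|/m$ and a positive
leading coefficient. So $\Delta(n)>0$ for all large $n$, and (iii)
fails.
\end{proof}

We end by noting what is left open. Theorem~\ref{thm:B} does not cover
the sporadic groups or the exceptional pairs, and there the McKay
equality can hold without alignment. For $J_1$ and $\pi=\{3,19\}$, for
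example, both sides equal $6$. When $2\in\pi$, we have not treated
non-abelian simple groups with a proper Hall $\pi$-subgroup involving
several primes.

\begin{thebibliography}{99}

\bibitem{BMM} M.~Brou\'e, G.~Malle and J.~Michel, Generic blocks of
finite reductive groups, \emph{Ast\'erisque} \textbf{212} (1993),
7--92.

\bibitem{CS} M.~Cabanes and B.~Sp\"ath, The McKay conjecture on
character degrees, \emph{Ann. of Math.} (2026); arXiv:2410.20392.

\bibitem{CB} D.~Cabrera-Berenguer, A $\sigma$-McKay theorem for
$\pi$-separable groups, arXiv:2608.26373.

\bibitem{Carter} R.\,W.~Carter, \emph{Finite groups of Lie type:
conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{Atlas} J.\,H.~Conway, R.\,T.~Curtis, S.\,P.~Norton,
R.\,A.~Parker and R.\,A.~Wilson, \emph{Atlas of finite groups},
Clarendon Press, 1985.

\bibitem{DGMS} E.~Detomi, R.\,M.~Guralnick, M.~Morigi and
P.~Shumyatsky, Coprime automorphisms of profinite groups and the
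commuting probability of Sylow subgroups, arXiv:2609.29925.

\bibitem{GH} E.~Giannelli and N.\,N.~Hung, Hall $\pi$-subgroups and
characters of $\pi'$-degree, arXiv:2601.01544.

\bibitem{Gross86} F.~Gross, On a conjecture of Philip Hall,
\emph{Proc. London Math. Soc.} \textbf{52} (1986), 464--494.

\bibitem{Gross87} F.~Gross, Conjugacy of odd order Hall subgroups,
\emph{Bull. London Math. Soc.} \textbf{19} (1987), 311--319.

\bibitem{Isaacs} I.\,M.~Isaacs, \emph{Character theory of finite
groups}, Academic Press, 1976.

\bibitem{IMN} I.\,M.~Isaacs, G.~Malle and G.~Navarro, A reduction
theorem for the McKay conjecture, \emph{Invent. Math.} \textbf{170}
(2007), 33--101.

\bibitem{Malle07} G.~Malle, Height $0$ characters of finite groups of
Lie type, \emph{Represent. Theory} \textbf{11} (2007), 192--220.

\bibitem{MRV} N.\,Ch.~Manzaeva, D.\,O.~Revin and E.\,P.~Vdovin, The
Hall property $\mathcal D_\pi$ is inherited by overgroups of $\pi$-Hall
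subgroups, arXiv:1808.03536.

\bibitem{Navarro} G.~Navarro, \emph{Character theory and the McKay
conjecture}, Cambridge University Press, 2018.

\bibitem{NT} G.~Navarro and P.\,H.~Tiep, Characters of $p'$-degree with
cyclotomic field of values, \emph{Proc. Amer. Math. Soc.} \textbf{134}
(2006), 2833--2837.

\bibitem{NW} G.~Navarro and T.\,R.~Wolf, Character degrees and local
subgroups of $\pi$-separable groups, \emph{Proc. Amer. Math. Soc.}
\textbf{126} (1998), 2599--2605.

\bibitem{Rossi} D.~Rossi, The McKay conjecture and central isomorphic
character triples, \emph{J. Algebra} \textbf{618} (2023), 42--55.

\bibitem{Shinoda} K.~Shinoda, The conjugacy classes of the finite Ree
groups of type $(F_4)$, \emph{J. Fac. Sci. Univ. Tokyo} \textbf{22}
(1975), 1--15.

\bibitem{VR02} E.\,P.~Vdovin and D.\,O.~Revin, Hall subgroups of odd
order in finite groups, \emph{Algebra and Logic} \textbf{41} (2002),
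8--29.

\bibitem{VR11} E.\,P.~Vdovin and D.\,O.~Revin, Theorems of Sylow type,
\emph{Russian Math. Surveys} \textbf{66} (2011), 829--870.

\bibitem{Wielandt} H.~Wielandt, Zum Satz von Sylow, \emph{Math. Z.}
\textbf{60} (1954), 407--408.

\bibitem{Wolf} T.\,R.~Wolf, Variations on McKay's character degree
conjecture, \emph{J. Algebra} \textbf{135} (1990), 123--138.

\end{thebibliography}

\end{document}
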